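\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{situation}[theorem]{Situation}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
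\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}

\title[The DK-hypothesis for Mori fibre spaces]{Failure of the DK-hypothesis for Mori fibre spaces\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Mori fibre space $X\to C$ of smooth projective varieties in characteristic zero, $\Db(C)$ is a semiorthogonal component of $\Db(X)$. We show that this instance of the DK-hypothesis is false in every positive characteristic. We construct a Mori fibre space with smooth total space over an elliptic curve $C$ for which there is no fully faithful functor $\Db(C)\to\Db(X)$ at all, and no fibre carries an exceptional object. The place of $C$ is taken by its Frobenius cover.

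The examples are small deformations of a product, along which the semiorthogonal decomposition attached to an extremal contraction deforms while the contraction does not. This confirms a possibility raised by Belmans, Okawa and Ricolfi.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the dictionary between the minimal model program and semiorthogonal decompositions in positive characteristic. Its main result is that one of the basic entries of this dictionary is wrong in every characteristic $p>0$: the derived category of a Mori fibre space need not contain the derived category of its base, even when both varieties are smooth.

\subsection{Context and motivation}

A \emph{Mori fibre space} is the contraction $f\colon X\to S$ of a $K_X$-negative extremal ray, with $f_*\cO_X=\cO_S$ and $\dim S<\dim X$. The model case is a projective bundle, whose derived category is assembled from copies of $\Db(S)$ \cite{Orlov92}. The DK-hypothesis \cite{Kawamata02}, extended to all steps of the minimal model program as in \cite{Kawamata08}, predicts similar behaviour in general. For smooth projective $X$ and $S$ it has two forms.
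\begin{itemize}
\item \emph{Strong form}: $\Db(S)$ is a semiorthogonal component of $\Db(X)$.
\item \emph{Weak form}: $\Db(X)$ has some nontrivial semiorthogonal decomposition.
\end{itemize}
In characteristic zero the strong form is a theorem. Kawamata--Viehweg vanishing gives $\mathbf{R}f_*\cO_X=\cO_S$, so $f^*$ is fully faithful. If $-K_X$ is relatively $a$ times a Cartier divisor one even finds $a$ copies of $\Db(S)$, and their complement is the Kuznetsov component of the fibration; see \cite{AB,Nunez}.

Belmans, Okawa and Ricolfi proved that semiorthogonal decompositions deform uniquely in smooth proper families, in any characteristic \cite[Theorems A and B]{BOR}. Extremal contractions deform in characteristic zero \cite[(12.3)]{KM}, but the proof again rests on a vanishing theorem. This led them to suggest, in \cite[\S1.6]{BOR}, that a contraction which fails to deform in characteristic $p$ might produce a counterexample to the DK-hypothesis.

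A failure of vanishing is not by itself such a counterexample. It only shows that the particular functor $f^*$ is not fully faithful, and $\cO_X$ may be replaceable by another relatively exceptional object. A counterexample has to exclude all functors.

\subsection{Results}

Let $\bfk$ be an algebraically closed field of characteristic $p>0$. All functors are exact and $\bfk$-linear. We fix an ordinary elliptic curve $E$, with relative Frobenius
\[
\Fr\colon E\to C:=E^{(p)},
\]
and an integer $a\geq 1$.

\begin{alphatheorem}[Propositions \ref{prop:geometry}, \ref{prop:sod}, \ref{prop:fibres} and Theorem \ref{thm:curves}]\label{thm:A}
There exist a smooth projective variety $X$ of Picard number $2$ and dimension $(2p-1)(p^2-1)+a-1$, and a Mori fibre space $f\colon X\to C$, such that $-K_X$ is numerically $a$ times a Cartier divisor and
\begin{enumerate}
\item\label{item:A1} for every closed point $c\in C$, the category $\Perf X_c$ has no exceptional object;
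\item\label{item:A2} for a smooth projective curve $B$ of genus one, there is a fully faithful functor $\Db(B)\to\Db(X)$ if and only if $B\cong E$.
\end{enumerate}
In particular, if $j(E)\notin\bF_p$, there is no fully faithful functor $\Db(C)\to\Db(X)$.
\end{alphatheorem}

The last sentence follows from \ref{item:A2} because $j(C)=j(E)^p$. Only finitely many $j$-invariants are supersingular, so suitable curves $E$ exist over every $\bfk$. Thus the strong form fails in every positive characteristic, however large the index of the fibres.

The second theorem shows that the examples arise in the way anticipated in \cite{BOR}.

\begin{alphatheorem}[Propositions \ref{prop:geometry}, \ref{prop:nodef} and \ref{prop:sod}]\label{thm:B}
There exist an open neighbourhood $U\subset\bA^1$ of $0$, a smooth projective morphism $\cX\to U$, and a $U$-linear semiorthogonal decomposition
\[
\Perf\cX=\langle\cR,\cA^1,\dots,\cA^a\rangle,\qquad \cA^i\simeq\Perf(E\times U),
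\]
with the following properties.
\begin{enumerate}
\item The central fibre is $X_0=Y_0\times E$, where $Y_0$ is a smooth Fano variety of Picard number $1$. The component $\cA^i$ restricts to $V_i\boxtimes\Db(E)$, for an exceptional bundle $V_i$ of rank $p$ on $Y_0$. So the strong form holds for the Mori fibre space $X_0\to E$.
\item The contraction $X_0\to E$ does not deform along $\cX$, even to first order.
\item For $t\neq0$ the fibre $X_t$ is a Mori fibre space over $C$ as in Theorem \ref{thm:A}.
\end{enumerate}
\end{alphatheorem}

As $t$ leaves $0$, the base of the contraction jumps from $E$ to $E^{(p)}$, while the semiorthogonal components remain equivalent to $\Db(E)$.

The proof has two independent halves. In the first we construct a Fano variety $Y$ with a line bundle of order $p$, as the quotient of a hypersurface by a foliation. The associated $\mu_p$-torsor induces an $E$-torsor $X\to Y$ through $\mu_p=\ker(\Fr)\subset E$, and this $X$ fibres over $E/\mu_p=C$.

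The second half uses the rigidity of semiorthogonal decompositions. Every admissible subcategory of $\Db(X)$ is preserved by $E$ and by $\Pic^0(C)$. If it is nonzero, invariance under $E$ forces it to contain a nonzero object pulled back from $Y$. If it is equivalent to $\Db(B)$, this object leads to a point object whose $\Pic^0(C)$-orbit is $B$ and whose stabiliser is $\bZ/p$. That determines $B$.

\begin{remark}
We record the limits of the result.
\begin{enumerate}
\item We do not disprove the weak form, which is a case of \cite[Conjecture 1.1]{KO}. It holds for our examples by Theorem \ref{thm:B}. Nothing is proved here about flips, flops or characteristic zero.
\item The curves $E$ and $E^{(p)}$ are isomorphic as abstract schemes, so $\bfk$-linearity matters in Theorem \ref{thm:A}\ref{item:A2}. Part \ref{item:A1} depends neither on this convention nor on $j(E)$. It shows that $f$ has no relatively exceptional object, even after base change to a nonempty $C$-scheme of finite type.
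\item The smallest example, with $p=2$ and $a=1$, has dimension $9$. We have not tried to minimise the dimension.
\end{enumerate}
\end{remark}

\subsection{Relation to earlier works}

Over $\mathbb{C}$, the conjecture that every non-minimal variety has a nontrivial semiorthogonal decomposition is proved up to dimension four by Wu and Zhang \cite{WZ}. Their treatment of contractions with smooth target is the vanishing argument recalled above.

Fano fibrations in characteristic $p$ with $\mathbf{R}^1f_*\cO\neq0$ go back to Schr\"oer \cite{Schroer} and Maddock \cite{Maddock}; see \cite{Tanaka,Totaro} for further pathologies. The closest result to the geometric half of this paper is that of Waldron and Witaszek \cite{WW}, who found a smooth Fano fourfold in characteristic $2$ with $\mathrm{H}^1(\cO)\neq0$. The idea of producing such varieties from quotients by foliations is used in \cite{Maddock,WW}, and our vector field $\sum x_i^{p^2}\partial/\partial x_i$ is a variant of Maddock's. These works show that the structure sheaf need not be exceptional. To our knowledge, it was not known that the derived category of the base can be absent altogether.

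Failures of the minimal model program to extend in families in positive characteristic were found for pairs by Koll\'ar \cite{Kollar} and Brivio \cite{Brivio}. A family of derivations of the same shape as our \eqref{eq:delta} is used by Posva \cite[\S4]{Posva} to construct families of singularities. Twisting a product by a finite subgroup of an elliptic curve is a classical device, found in \cite{Igusa}. The invariance of admissible subcategories under connected groups is due to Kawatani and Okawa \cite{KO}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} contains the facts we need on quotients by derivations and on admissible subcategories. The Fano varieties are constructed in Section \ref{sec:fano}, and the family $\cX$ in Section \ref{sec:mfs}. Section \ref{sec:sod} produces the semiorthogonal decomposition of Theorem \ref{thm:B}. The two nonexistence statements of Theorem \ref{thm:A} are proved in Section \ref{sec:obstruction}.

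\section{Preliminaries}\label{sec:prelim}

Schemes are of finite type over $\bfk$, and points are closed. Functors applied to objects of derived categories are derived.

\subsection{Quotients by derivations}

We need a graded version of the standard theory of quotients by foliations of rank one \cite{Ekedahl}. We include proofs because the schemes we divide need not be smooth.

\begin{situation}\label{sit:free}
Let $W$ be a quasiprojective scheme over a scheme $U$, let $\cO(1)$ be a line bundle on $W$, and let $d\geq1$. Let $\delta$ be an $\cO_U$-linear derivation of degree $d$ of the algebra $\bigoplus_{n\in\bZ}\cO(n)$, with $\delta^p=0$. We assume that $\delta$ is \emph{free}: near each point there is a function $u$ such that $\delta(u)$ generates $\cO(d)$.
\end{situation}

Write $W/\delta$ for the space $W$ with the sheaf of rings $\ker(\delta\colon\cO_W\to\cO(d))$, and $\varpi\colon W\to W/\delta$ for the natural map.

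\begin{lemma}\label{lem:quotient}
In Situation \ref{sit:free} the following hold.
\begin{enumerate}
\item\label{item:horizontal} Let $h\in\mathrm{H}^0(W,\cO(d))$, and assume that $\nabla=\delta+h$ satisfies $\nabla^p=0$. Then each $\cO(n)$ is locally generated by a section killed by $\nabla$.
\item\label{item:local} $W/\delta$ is a quasiprojective $U$-scheme, projective if $W$ is. Locally
\[
\cO_W=\cO_{W/\delta}[z]/(z^p-c),\qquad \delta=e^d\,\partial/\partial z,
\]
where $e$ is a generator of $\cO(1)$ with $\delta(e)=0$. In particular $\varpi$ is a finite flat universal homeomorphism of degree $p$.
\item\label{item:bc} For $T\to W/\delta$, the quotient of $W\times_{W/\delta}T$ by the induced derivation is $T$. Conversely, if $(W',\delta')$ is as in Situation \ref{sit:free} and $W'\to W$ is compatible with the line bundles and derivations, then $W'=W\times_{W/\delta}(W'/\delta')$.
\item\label{item:bundles} The sheaf $L=\ker(\delta|_{\cO(1)})$ is a line bundle on $W/\delta$ with $\varpi^*L=\cO(1)$, and $\delta^{p-1}\colon\varpi_*\cO(n)\to L^{n+(p-1)d}$ is surjective. Moreover $\Omega_\varpi\cong\cO(d)$ and $\omega_\varpi\cong\cO(-(p-1)d)$.
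\end{enumerate}
\end{lemma}

\begin{proof}
Fix a point and a function $u$ as in Situation \ref{sit:free}. After subtracting a constant, $u$ vanishes at the point. If $e'$ generates $\cO(n-(p-1)d)$, the Leibniz rule gives
\[
\nabla^{p-1}(u^{p-1}e')\equiv(p-1)!\,\delta(u)^{p-1}e'\pmod u.
\]
The left side therefore generates $\cO(n)$ near the point, and it is killed by $\nabla$. This proves \ref{item:horizontal}.

The structure sheaf of $W/\delta$ is a coherent subalgebra of the direct image of $\cO_W$ under the Frobenius of $W$ relative to $U$. This gives the first assertion of \ref{item:local}. Take $e$ from \ref{item:horizontal} with $h=0$. Then $\partial=e^{-d}\delta$ is a derivation of $\cO_W$ with $\partial^p=0$, and $\partial^{p-1}(u^{p-1})$ is a unit killed by $\partial$. Hence
\[
z=\partial^{p-2}(u^{p-1})/\partial^{p-1}(u^{p-1})
\]
satisfies $\partial z=1$. A ring of characteristic $p$ with a derivation such that $\partial^p=0$ and $\partial z=1$ is free over $\ker\partial$ with basis $1,z,\dots,z^{p-1}$ \cite[Theorem 27.3]{Matsumura}. This proves \ref{item:local}. It also proves \ref{item:bc}, since $e$ and $z$ can be pulled back.

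For \ref{item:bundles}, the sheaf $L$ is locally generated by $e$, and $\delta^{p-1}(z^{p-1}e^n)=-e^{n+(p-1)d}$. The map $\Omega_\varpi\to\cO(d)$ induced by $\delta$ sends the basis $\mathrm{d}z$ to $e^d$. Finally, the pairing
\[
\varpi_*\cO_W\times\varpi_*\cO(-(p-1)d)\to\cO_{W/\delta},\qquad(\phi,\psi)\mapsto\delta^{p-1}(\phi\psi),
\]
extracts up to sign the coefficient of $z^{p-1}$. It is therefore perfect, which identifies $\omega_\varpi$.
\end{proof}

\begin{lemma}\label{lem:filtration}
Let $\varpi\colon W\to T$ be a finite morphism locally given by $\cO_W=\cO_T[z]/(z^p-c)$, and let $G\in\Perf W$. Then $\varpi^*\varpi_*G$ has a filtration with graded pieces $G\otimes\Omega_\varpi^{\otimes m}$ for $0\leq m\leq p-1$. The counit is the projection to the piece with $m=0$.
\end{lemma}

\begin{proof}
By flat base change, $\varpi^*\varpi_*$ has Fourier--Mukai kernel $\cO_{W\times_TW}$. Locally this is $\cO_W[\epsilon]/(\epsilon^p)$ with $\epsilon=z\otimes1-1\otimes z$. Filter it by the powers of the ideal of the diagonal.
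\end{proof}

We also use a special case of Jacobson's formula \cite[\S V.7]{Jacobson}. If $D$ and $h$ lie in an associative $\bF_p$-algebra and the elements $(\operatorname{ad}D)^n(h)$, $n\geq0$, commute with each other, then
\begin{equation}\label{eq:jacobson}
(D+h)^p=D^p+(\operatorname{ad}D)^{p-1}(h)+h^p.
\end{equation}

\subsection{Admissible subcategories}

A fully faithful functor between the derived categories of smooth projective varieties is a Fourier--Mukai functor, as are its adjoints, and its image is admissible \cite{Orlov97,BVdB}. The next lemma is the rigidity theorem of \cite{KO}. We recall the short argument, which is valid in all characteristics.

\begin{lemma}\label{lem:rigidity}
Let $X$ be a smooth projective variety and $\cA\subseteq\Db(X)$ an admissible subcategory. Let $A$ be an abelian variety acting on $\Db(X)$, either through an action on $X$, or by tensor product with an algebraic family of line bundles defining a homomorphism $A(\bfk)\to\Pic X$. Then $A(\bfk)$ preserves $\cA$.
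\end{lemma}

\begin{proof}
Projecting a classical generator of $\Db(X)$ gives classical generators $G$ of $\cA$ and $G'$ of ${}^\perp\cA$. A point $\gamma\in A$ satisfies $\gamma\cA\subseteq\cA$ exactly when $\RHom(G',\gamma G)=0$. By semicontinuity these points form an open set $A^\circ$. It contains the identity and is closed under addition. As $A$ is irreducible, $A=A^\circ+A^\circ\subseteq A^\circ$.
\end{proof}

\subsection{Elliptic curves}

Since $E$ is ordinary, it has a nonzero invariant vector field $v$ with $v^p=v$, and $\Fr$ is a $\mu_p$-torsor. The eigenspaces of $v$ give a decomposition
\begin{equation}\label{eq:kappa}
\Fr_*\cO_E=\bigoplus_{i\in\bF_p}\kappa^i,\qquad v=i\text{ on }\kappa^i,
\end{equation}
where $\kappa$ is a line bundle on $C$. It has order exactly $p$, because $\mathrm{H}^0(E,\cO_E)=\bfk$. Put $\widehat C=\Pic^0(C)$. The isogeny $\Fr^*\colon\widehat C\to\Pic^0(E)$ has degree $p$ and kills $\kappa$, so
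\begin{equation}\label{eq:dual}
\widehat C/\langle\kappa\rangle\cong\Pic^0(E)\cong E.
\end{equation}
Let $\cP$ be the Poincar\'e bundle on $\widehat C\times C$. The associated Fourier--Mukai functor is an equivalence, and it sends $P\in\Pic^0(C)$ to the skyscraper sheaf at $P^{-1}$, placed in degree $1$ \cite{Mukai}.

\begin{lemma}\label{lem:atiyah}
Let $B$ be a smooth projective curve of genus one, and let $V\in\Db(B)$ be indecomposable. Some autoequivalence of $\Db(B)$ sends $V$ to $\cO_B/\mathfrak m_b^\ell$, for some $b\in B$ and $\ell\geq1$.
\end{lemma}

\begin{proof}
Autoequivalences realise the action of $\mathrm{SL}_2(\bZ)$ on rank and degree \cite{Mukai}, so we may assume that $V$ has rank zero. An indecomposable object on a smooth curve is a shift of a sheaf, and this sheaf is now an indecomposable torsion sheaf.
\end{proof}

\section{A family of Fano varieties}\label{sec:fano}

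From now on we set
\begin{equation}\label{eq:numbers}
d=p^2-1,\qquad N=(2p-1)d+a-1,\qquad R=\bfk[x_0,\dots,x_N],\qquad\Theta=\sum_{i=0}^Nx_i^{p^2}\frac{\partial}{\partial x_i}.
\end{equation}
The derivation $\Theta$ has degree $d$. As $\Theta^2(x_i)=0$, the derivation $\Theta^p$ is zero. The formula
\[
\Theta(x_j/x_i)=\bigl(x_j^{p^2}x_i-x_i^{p^2}x_j\bigr)/x_i^2
\]
shows that $\Theta$ is free on $\bP^\circ=\bP^N\setminus\bP^N(\bF_{p^2})$. Let
\[
\pi\colon\bP^\circ\to M=\bP^\circ/\Theta
\]
be the quotient, and let $L$ be the line bundle of Lemma \ref{lem:quotient}\ref{item:bundles}. The variety $M$ is smooth, since it has a finite flat cover by a smooth variety.

\begin{lemma}\label{lem:bertini}
For a general form $g\in R_d$, the form $\Theta^{p-1}(g)$ does not vanish at any point of $\bP^N(\bF_{p^2})$, and as a section of $L^{pd}$ it defines a smooth divisor in $M$.
\end{lemma}

\begin{proof}
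Put $y=(x_0^{p^2},\dots,x_N^{p^2})$. Since $\Theta(y)=0$, the form $\Theta^{p-1}(g)$ is the $(p-1)$st derivative of $\epsilon\mapsto g(x+\epsilon y)$ at $\epsilon=0$. At a vector $x$ with coordinates in $\bF_{p^2}$ we have $y=x$, so its value is
\[
d(d-1)\cdots(d-p+2)\,g(x).
\]
The coefficient is nonzero because $d\equiv-1\pmod p$. This proves the first claim.

Now take $x\in\bP^\circ$, and let $\mathfrak n$ be the ideal of $\pi(x)$ in $M$. The fibre of $\pi$ has length $p$, so $\mathfrak m_x^p\subseteq\mathfrak n\cO_{\bP^\circ}$ and $\mathfrak m_x^{2p}\subseteq\mathfrak n^2\cO_{\bP^\circ}$. Since $d\geq2p-1$, the space $R_d$ surjects onto $\cO(d)/\mathfrak m_x^{2p}\cO(d)$. By Lemma \ref{lem:quotient}\ref{item:bundles}, both maps in
\[
R_d\longrightarrow\pi_*\cO(d)\otimes\cO_M/\mathfrak n^2\xrightarrow{\ \Theta^{p-1}\ }L^{pd}\otimes\cO_M/\mathfrak n^2
\]
are therefore surjective. So being singular at a given point of $M$ imposes $N+1$ independent linear conditions on $g$. As $\dim M=N$, a general $g$ gives a smooth divisor.
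\end{proof}

Fix such a form $g$. Let $t$ be the coordinate on $\bA^1$, and put
\begin{equation}\label{eq:s}
s=\Theta^{p-1}(g)+t^{p-1}g^p\in R_{pd}[t].
\end{equation}
Then $\Theta(s)=0$. For an open neighbourhood $U\subset\bA^1$ of $0$, let $\cZ\subset\bP^N\times U$ be the hypersurface $s=0$. By Lemma \ref{lem:bertini} we can choose $U$ so that $\cZ\subset\bP^\circ\times U$; in particular $\cZ$ is flat over $U$. The quotient
\[
\pi\colon\cZ\to\cY=\cZ/\Theta
\]
is projective and flat over $U$, and it is the zero locus of $s$ in $M\times U$ by Lemma \ref{lem:quotient}\ref{item:bc}. Its central fibre is smooth. After shrinking $U$, we assume that $\cY\to U$ is smooth.

Each fibre $Z_t$ is a hypersurface of degree $pd$ in $\bP^N$, and $N-pd=(p-1)d+a-1$. Hence
\begin{equation}\label{eq:vanishing}
\RG(Z_t,\cO)=\bfk,\qquad\RG(Z_t,\cO(-n))=0\quad\text{for }0<n\leq(p-1)d+a-1,
\end{equation}
and $\mathrm{H}^0(Z_t,\cO(d))=R_d$.

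For $t\in U$ and $i\in\bF_p$ we define a sheaf on $Y_t$ by
\begin{equation}\label{eq:tau}
\tau_i=\ker\bigl(\Theta+itg\colon\pi_*\cO_{Z_t}\to\pi_*\cO_{Z_t}(d)\bigr).
\end{equation}

\begin{proposition}\label{prop:fano}
Let $t\in U$.
\begin{enumerate}
\item\label{item:fano} $Y_t$ is a smooth Fano variety of dimension $N-1$ and Picard number $1$. The group $\Pic^0(Y_t)(\bfk)$ is trivial, and $-K_{Y_t}\equiv aL$.
\item\label{item:tau} The $\tau_i$ are line bundles, $\tau_0=\cO$, and multiplication gives isomorphisms $\tau_i\otimes\tau_j\cong\tau_{i+j}$. In particular the $\tau_i$ are torsion.
\item\label{item:nontrivial} If $t\neq0$ and $i\neq0$, then $\mathrm{H}^0(Y_t,\tau_i)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The smooth scheme $Y_t$ is connected, because $Z_t$ is. The Grothendieck--Lefschetz theorem \cite[Expos\'e XII, Corollaire 3.7]{SGA2} applies to arbitrary complete intersections of dimension at least $3$, and gives $\Pic Z_t=\bZ\cdot\cO(1)$. Taking norms shows that the kernel of $\pi^*\colon\Pic Y_t\to\Pic Z_t$ is killed by $p$. So $Y_t$ has Picard number $1$, and the divisible group $\Pic^0(Y_t)(\bfk)$ is trivial. By Lemma \ref{lem:quotient}\ref{item:bundles},
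\[
\pi^*\omega_{Y_t}=\omega_{Z_t}\otimes\omega_\pi^{-1}=\cO\bigl(pd-N-1+(p-1)d\bigr)=\cO(-a).
\]
This proves \ref{item:fano}.

Since $i^p=i$, formula \eqref{eq:jacobson} gives $(\Theta+itg)^p=its$, which is zero on $Z_t$. By Lemma \ref{lem:quotient}\ref{item:horizontal}, there is locally a unit $w_i$ of $\cO_{Z_t}$ lying in $\tau_i$. From $(\Theta+itg)(\phi w_i)=\Theta(\phi)w_i$ we get $\tau_i=\cO_{Y_t}w_i$. The product $w_iw_j$ is a unit lying in $\tau_{i+j}$, which proves \ref{item:tau}.

Finally, $\mathrm{H}^0(Z_t,\cO)=\bfk$, and $(\Theta+itg)(1)=itg$ is a nonzero element of $\mathrm{H}^0(Z_t,\cO(d))=R_d$ when $it\neq0$. This proves \ref{item:nontrivial}.
\end{proof}

\section{The family of Mori fibre spaces}\label{sec:mfs}

\subsection{Construction}

On $\cZ\times E$, with $\cO(1)$ pulled back from $\bP^N$, consider the derivation
\begin{equation}\label{eq:delta}
\delta=\Theta+t\,g\,v
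\end{equation}
of degree $d$. It is well defined because it kills $s$. By \eqref{eq:jacobson} and $v^p=v$,
\[
\delta^p=t\,\Theta^{p-1}(g)\,v+t^pg^p\,v=t\,s\,v=0.
\]
It is free, because it agrees with $\Theta$ on functions pulled back from $\cZ$. We define
\[
\varpi\colon\cZ\times E\to\cX=(\cZ\times E)/\delta.
\]
Functions pulled back from $\cY$ or from $C$ are killed by $\delta$, so we get morphisms
\[
q\colon\cX\to\cY,\qquad f\colon\cX\to C,\qquad(q,f)\circ\varpi=\pi\times\Fr.
\]
We use the same letters for their restrictions to the fibres over $U$.

\begin{proposition}\label{prop:geometry}
The morphism $\cX\to U$ is smooth and projective, and $X_0=Y_0\times E$. For $t\in U$ the following hold.
\begin{enumerate}
\item\label{item:torsor} The morphism $q\colon X_t\to Y_t$ is an $E$-torsor. Each of its fibres can be identified with $E$ so that $f$ restricts to $\Fr$.
\item\label{item:algebra} The morphism $(q,f)\colon X_t\to Y_t\times C$ is a finite universal homeomorphism, and
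\begin{equation}\label{eq:algebra}
(q,f)_*\cO_{X_t}=\bigoplus_{i\in\bF_p}\tau_i\boxtimes\kappa^i
\end{equation}
as sheaves of algebras.
\item\label{item:picard} $X_t$ is a variety of dimension $N$ and Picard number $2$, and $-K_{X_t}\equiv a\,q^*L$.
\item\label{item:mfs} If $t\neq0$, then $f\colon X_t\to C$ is a Mori fibre space.
\end{enumerate}
\end{proposition}

\begin{proof}
The vector field $v$ is invariant, so the action of $E$ on $\cZ\times E$ by translation commutes with $\delta$. It descends to an action on $\cX$ over $\cY$. By Lemma \ref{lem:quotient}\ref{item:bc} we have $\cZ\times_\cY\cX=\cZ\times E$, and $\cZ\to\cY$ is faithfully flat. This proves \ref{item:torsor}, and shows that $\cX$ is smooth over $U$. It is projective by Lemma \ref{lem:quotient}\ref{item:local}. At $t=0$ we have $\delta=\Theta$, so $X_0=Y_0\times E$.

By \eqref{eq:kappa},
\[
(\pi\times\Fr)_*\cO_{Z_t\times E}=\bigoplus_{i\in\bF_p}\pi_*\cO_{Z_t}\boxtimes\kappa^i,
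\]
and $\delta$ acts on the $i$th summand as $(\Theta+itg)\boxtimes\id$. Taking kernels gives \eqref{eq:algebra}. The morphism $(q,f)$ is a finite universal homeomorphism because $\pi\times\Fr$ and $\varpi$ are. This proves \ref{item:algebra}.

It follows that $X_t$ has the same dimension and Picard number as $Y_t\times C$. These are $N$ and $2$ by Proposition \ref{prop:fano}\ref{item:fano}. Since $q$ is an $E$-torsor, $\omega_{X_t}\cong q^*\omega_{Y_t}$. This proves \ref{item:picard}.

The fibres of $f$ are finite over $Y_t$, so $-K_{X_t}$ is $f$-ample, and the relative Picard number is $1$. For $t\neq0$, equation \eqref{eq:algebra} and Proposition \ref{prop:fano}\ref{item:nontrivial} give
\[
\mathbf{R}^0f_*\cO_{X_t}=\bigoplus_i\mathrm{H}^0(Y_t,\tau_i)\otimes\kappa^i=\cO_C.
\]
This proves \ref{item:mfs}.
\end{proof}

\subsection{The contraction of the central fibre}

Let $D=\bfk[t]/(t^2)$, and write $\cX_D$ and $\cZ_D$ for the base changes to $D$.

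\begin{proposition}\label{prop:nodef}
There is no flat deformation $E_D$ of $E$ over $D$ with a $D$-morphism $\cX_D\to E_D$ extending the projection $X_0\to E$.
\end{proposition}

\begin{proof}
Choose an affine open $E^\circ\subset E$ and a function $\phi\in\cO(E^\circ)$ with $v(\phi)\neq0$. If the deformation existed, $\phi$ would lift to the corresponding affine open of $E_D$, and so to a function on the open subset $Y_0\times E^\circ$ of $\cX_D$. Such a lift is an element
\[
\phi+t\psi\in\mathrm{H}^0(\cZ_D\times E^\circ,\cO)=\cO(E^\circ)\otimes D
\]
killed by $\delta$. But $\delta(\phi+t\psi)=t\,g\,v(\phi)$, which is nonzero in $R_d\otimes\cO(E^\circ)\otimes D$.
\end{proof}

\section{The semiorthogonal decomposition of the family}\label{sec:sod}

Let $\pr\colon\cZ\times E\to U\times E$ be the projection. For $i\in\bZ$ we consider the $U$-linear functor
\[
\Phi_i\colon\Perf(U\times E)\to\Perf\cX,\qquad F\mapsto\varpi_*\bigl(\pr^*F\otimes\cO(i)\bigr).
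\]
It has both adjoints, since $\pr$ and $\varpi$ are projective, flat and Gorenstein.

\begin{proposition}\label{prop:sod}
The functors $\Phi_1,\dots,\Phi_a$ are fully faithful, and their images $\cA^i$ give a $U$-linear semiorthogonal decomposition
\[
\Perf\cX=\langle\cR,\cA^1,\dots,\cA^a\rangle.
\]
The same holds on each fibre $X_t$. On $X_0=Y_0\times E$ we have $\Phi_i(F)=V_i\boxtimes F$, where $V_i=\pi_*\cO_{Z_0}(i)$ is an exceptional bundle of rank $p$.
\end{proposition}

\begin{proof}
Let $1\leq i\leq j\leq a$. We use the adjunction between $\varpi^*$ and $\varpi_*$, Lemma \ref{lem:filtration}, and $\Omega_\varpi\cong\cO(d)$. They show that $\RHom(\Phi_jF,\Phi_iF')$ has a filtration with graded pieces
\[
\RHom\bigl(F,\,F'\otimes\pr_*\cO(-n_m)\bigr),\qquad n_m=j-i+md,\quad0\leq m\leq p-1.
\]
Here $0\leq n_m\leq(p-1)d+a-1$. By \eqref{eq:vanishing} and base change, $\pr_*\cO(-n_m)$ vanishes unless $n_m=0$, in which case it is $\cO_{U\times E}$.

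For $i<j$ all pieces therefore vanish. For $i=j$ only the piece with $m=0$ survives. It is the one given by the counit, so $\Phi_i$ induces an isomorphism $\RHom(F,F')\to\RHom(\Phi_iF,\Phi_iF')$. We take $\cR$ to be the right orthogonal of the $\cA^i$.

The same computation applies over a point $t\in U$. At $t=0$ we have $\varpi=\pi\times\id$, which gives the formula for $\Phi_i$. The bundle $V_i$ is exceptional because $V_i\boxtimes-$ is fully faithful.
\end{proof}

\section{The base does not embed}\label{sec:obstruction}

In this section we fix $t\in U\setminus\{0\}$, and write $X=X_t$ and $Y=Y_t$. The $\tau_i$ are torsion, so Riemann--Roch gives
\begin{equation}\label{eq:chi}
\chi(H,H\otimes\tau_i)=\chi(H,H)\qquad\text{for all }H\in\Db(Y),\ i\in\bF_p.
\end{equation}
Both nonexistence statements come down to this equality.

\subsection{Exceptional objects on the fibres}

\begin{proposition}\label{prop:fibres}
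For every $c\in C$, the category $\Perf X_c$ has no exceptional object.
\end{proposition}

\begin{proof}
By \eqref{eq:algebra} and Proposition \ref{prop:fano}\ref{item:tau}, the restriction $\nu\colon X_c\to Y$ of $q$ is a $\mu_p$-torsor with $\nu_*\cO_{X_c}\cong\bigoplus_i\tau_i$. In particular $\Omega_\nu$ is trivial.

Suppose that $G\in\Perf X_c$ is exceptional. By Lemma \ref{lem:filtration}, $\nu^*\nu_*G$ is an iterated extension of $p$ copies of $G$, so it is $G^{\oplus p}$. Let $H$ be an indecomposable summand of $\nu_*G$. Then $\nu^*H\cong G^{\oplus n}$ for some $n\geq1$. Hence
\[
\bigoplus_{i\in\bF_p}\RHom(H,H\otimes\tau_i)=\RHom(\nu^*H,\nu^*H)
\]
is the matrix algebra $A=\mathrm{M}_n(\bfk)$, placed in degree zero. The summands $A_i=\Hom(H,H\otimes\tau_i)$ make $A$ a $\bZ/p$-graded algebra. They all have the same dimension by \eqref{eq:chi}.

The algebra $A_0=\End(H)$ is local. Let $J$ be its radical, with $J^r=0$. The right ideal $JA$ is graded, and its part of degree zero is $J$. Consider a product of $pr$ homogeneous elements of $JA$. Among its $pr+1$ initial subproducts, counting the empty one, some $r+1$ have the same degree. So the product contains $r$ consecutive blocks lying in $J$, and it vanishes. Thus $JA$ is a nilpotent right ideal of a matrix algebra, and $J=0$.

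It follows that $A_0=\bfk$ and $n^2=\dim A=p$. This is impossible.
\end{proof}

\subsection{Objects pulled back from \texorpdfstring{$Y$}{Y}}

\begin{lemma}\label{lem:pullback}
Every nonzero admissible subcategory $\cA\subseteq\Db(X)$ contains an indecomposable object of the form $q^*H$, with $H\in\Db(Y)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rigidity}, $\cA$ is preserved by the action of $E$, and by tensor product with $f^*P$ for $P\in\widehat C$.

Take a nonzero $G\in\cA$, and a fibre $X_y\cong E$ of $q$ on which $G$ is nonzero. Its Fourier--Mukai transform on this fibre is nonzero, and $\Fr^*\colon\widehat C\to\Pic^0(E)$ is surjective. So $\RG(X_y,(G\otimes f^*P)|_{X_y})\neq0$ for some $P\in\widehat C$. Replacing $G$ by $G\otimes f^*P$, we may assume that $q_*G\neq0$.

Let $\mu\colon E\times X\to X$ be the action. Since $X\times_YX\cong E\times X$, flat base change gives $q^*q_*G\cong\pr_{2*}\mu^*G$. For $G'\in{}^\perp\cA$ we get
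\[
\RHom(G',q^*q_*G)=\RG\bigl(E,\pr_{1*}(\pr_2^*G'^\vee\otimes\mu^*G)\bigr).
\]
The complex on $E$ appearing here has derived fibre $\RHom(G',\gamma^*G)=0$ at each $\gamma\in E$, so it is zero. Hence $q^*q_*G\in\cA$. If $H$ is an indecomposable summand of $q_*G$, then $q^*H\in\cA$.

It remains to see that $q^*H$ is indecomposable. We have $\RG(C,\kappa^i)=0$ for $i\neq0$. So by \eqref{eq:algebra} the natural homomorphism of graded algebras
\[
\Ext^\bullet_Y(H,H)\otimes\mathrm{H}^\bullet(C,\cO_C)\to\Ext^\bullet_X(q^*H,q^*H)
\]
is bijective. In degree zero it presents $\End(q^*H)$ as an extension of the local algebra $\End(H)$ by the square-zero ideal $\Ext^{-1}(H,H)\otimes\mathrm{H}^1(C,\cO_C)$. Thus $\End(q^*H)$ is local.
\end{proof}

\subsection{Curves of genus one}

For $G,G'\in\Db(X)$ we define
\[
\Lambda(G,G')=\pr_{1*}\bigl((\id\times f)^*\cP\otimes\pr_2^*(G^\vee\otimes G')\bigr)\in\Db(\widehat C),
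\]
where the projections are those of $\widehat C\times X$. This is exact in each variable, and its derived fibre at $P\in\widehat C$ is $\RHom(G,G'\otimes f^*P)$. It is the Fourier--Mukai transform of $f_*(G^\vee\otimes G')$.

For $H\in\Db(Y)$, equation \eqref{eq:algebra} gives $f_*q^*(H^\vee\otimes H)=\bigoplus_i\RHom(H,H\otimes\tau_i)\otimes\kappa^i$. Writing $\bfk(P)$ for the skyscraper sheaf at $P\in\widehat C$, we obtain
\begin{equation}\label{eq:lambda}
\Lambda(q^*H,q^*H)[1]\cong\bigoplus_{i\in\bF_p}\RHom(H,H\otimes\tau_i)\otimes\bfk(\kappa^{-i}).
\end{equation}

\begin{theorem}\label{thm:curves}
Let $B$ be a smooth projective curve of genus one. If there is a fully faithful functor $\Phi\colon\Db(B)\to\Db(X)$, then $B\cong E$.
\end{theorem}

\begin{proof}
Let $\cA$ be the image of $\Phi$, and let $\Phi^!$ be its right adjoint. Take an indecomposable $q^*H\in\cA$ from Lemma \ref{lem:pullback}. By Lemma \ref{lem:atiyah}, after composing $\Phi$ with an autoequivalence of $\Db(B)$ we have
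\[
q^*H\cong\Phi(\cO_B/\mathfrak m_b^\ell)
\]
for some $b\in B$ and $\ell\geq1$. Put $S=\Phi(\bfk(b))$. Then $q^*H$ is an iterated extension of $\ell$ copies of $S$.

\emph{Step 1: the orbit map.} Consider
\[
\cK=(\id\times\Phi^!)\bigl((\id\times f)^*\cP\otimes\pr_2^*S\bigr)\in\Db(\widehat C\times B).
\]
Its derived restriction to $\{P\}\times B$ is $\cK_P=\Phi^!(S\otimes f^*P)$. By Lemma \ref{lem:rigidity} we have $S\otimes f^*P\in\cA$, so $\Phi(\cK_P)\cong S\otimes f^*P$ and $\End(\cK_P)=\End(S)=\bfk$. Thus $\cK_P$ is a shift of a sheaf. Its rank and degree do not depend on $P$, and $\cK_{\cO_C}=\bfk(b)$. So every $\cK_P$ is a shift of the skyscraper sheaf of a point.

It follows that the support of $\cK$ is finite over $\widehat C$, and that every derived fibre of $\pr_{1*}\cK$ has one-dimensional total cohomology. Hence $\pr_{1*}\cK$ is a shift of a line bundle, and the shift is zero, as one sees at $P=\cO_C$. Pushforward along a finite morphism is exact and faithful, so $\cK$ is a sheaf.

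Let $\Gamma$ be the scheme-theoretic support of $\cK$. The algebra $\pr_{1*}\cO_\Gamma$ acts faithfully on a line bundle, so it equals $\cO_{\widehat C}$. Therefore $\cK$ is a line bundle on the graph of a morphism
\[
\varphi\colon\widehat C\to B,\qquad\varphi(\cO_C)=b,\qquad S\otimes f^*P\cong\Phi\bigl(\bfk(\varphi(P))\bigr).
\]

\emph{Step 2: $\varphi$ is not constant.} Suppose that it is. Then for every $P$ the object $q^*H\otimes f^*P$ is an iterated extension of copies of $S$, so it is the image under $\Phi$ of a nonzero sheaf supported at $b$. This gives $\Hom(q^*H,q^*H\otimes f^*P)\neq0$ for every $P$. But $\Lambda(q^*H,q^*H)$ has finite support by \eqref{eq:lambda}, a contradiction.

So $\varphi$ is an isogeny, once we take $b$ as the origin of $B$. Let $F=\varphi^{-1}(b)$ be its scheme-theoretic kernel.

\emph{Step 3: the kernel.} Let $\pr_1,\pr_2$ now denote the projections of $\widehat C\times B$. The adjunction between $\id\times\Phi$ and $\id\times\Phi^!$ is linear over $\widehat C$, so
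\[
\Lambda(S,S)\cong\pr_{1*}\bigl(\pr_2^*\bfk(b)^\vee\otimes\cK\bigr).
\]
We have $\bfk(b)^\vee\cong\bfk(b)[-1]$, and $\cK$ is a line bundle on the graph of the flat morphism $\varphi$. Hence $\Lambda(S,S)[1]\cong\cO_F$.

By exactness of $\Lambda$, the object $\Lambda(q^*H,q^*H)[1]$ is an iterated extension of $\ell^2$ copies of $\cO_F$. It is therefore a sheaf, it has the same set-theoretic support as $\cO_F$, and it contains $\cO_F$ as a subsheaf.

Compare this with \eqref{eq:lambda}. Since the object is a sheaf, each $\RHom(H,H\otimes\tau_i)$ is concentrated in degree zero. By \eqref{eq:chi}, each then has dimension $\dim\End(H)>0$. So the underlying set of $F$ is the whole group $\langle\kappa\rangle$. Moreover $\cO_F$ embeds in a direct sum of residue fields, so $F$ is reduced. We conclude from \eqref{eq:dual} that
\[
B\cong\widehat C/F=\widehat C/\langle\kappa\rangle\cong E.\qedhere
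\]
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Let $X=X_t$ with $t\in U\setminus\{0\}$. By Proposition \ref{prop:geometry} and \eqref{eq:numbers}, $f\colon X\to C$ is a Mori fibre space with the stated dimension, Picard number and canonical class. Theorem \ref{thm:A}\ref{item:A1} is Proposition \ref{prop:fibres}. In Theorem \ref{thm:A}\ref{item:A2}, the functor for $B=E$ is given by Proposition \ref{prop:sod}, and the converse is Theorem \ref{thm:curves}. This proves Theorem \ref{thm:A}, and with it the last part of Theorem \ref{thm:B}.

The decomposition in Theorem \ref{thm:B} and the description of the central fibre are given by Propositions \ref{prop:fano}, \ref{prop:geometry} and \ref{prop:sod}. The second part is Proposition \ref{prop:nodef}.
\end{proof}

\end{document}
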